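\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\coh}{coh}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Derived equivalence classes]{Derived equivalence classes of algebras of partial triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
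We classify up to derived equivalence Demonet's algebras of connected partial triangulations having no arc incident to the boundary. The field is algebraically closed, and one kind of monogon is excluded in characteristic $2$. The invariants are the multiplicities, the number of empty triangles, the perimeters of the other faces and bipartiteness, together with a $j$-invariant for the sphere with four punctures. There are four exceptional coincidences. This extends the classification of Brauer graph algebras by Opper and Zvonareva. When there is an empty triangle, we also obtain a converse to Demonet's theorem on flips.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Demonet \cite{De} attached an algebra $\Delta_\sigma$ to a partial triangulation $\sigma$ of a marked surface, and showed that flipping an arc gives a derived equivalence. Our purpose is to replace this sufficient condition by a necessary and sufficient one when no arc meets the boundary. In this case $\Delta_\sigma$ is symmetric.

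At one end of this class are the Brauer graph algebras, whose flips go back to Kauer \cite{Ka}. Antipov \cite{An} found derived invariants for them and settled genus $0$, Antipov and Zvonareva \cite{AZ} proved that the class is closed under derived equivalence, and Opper and Zvonareva \cite{OZ} completed the classification. The same invariants classify them up to stable equivalence of Morita type \cite{LCLX}.

At the other end are the Jacobian algebras of closed surfaces and their weighted versions \cite{La, ES1}, for which derived equivalences were constructed by Ladkani \cite{La}. Algebras lying between the two ends are also studied under the name of hybrid algebras \cite{ES2}, and Kauer moves have been extended to skew Brauer graph algebras \cite{So}. Some families with at most three simple modules are covered by Holm \cite{Ho}. We know of no earlier classification of the whole class.

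Here is the plan. The field $k$ is algebraically closed and equivalences are $k$-linear. Partial triangulations are non-empty and connected, and have no arc incident to the boundary. \emph{If $k$ has characteristic $2$, we assume that no face is a monogon containing exactly one puncture, this puncture having multiplicity $2$.} Neither these monogons nor arcs incident to the boundary are treated here.

In Section \ref{sgraphs}, we encode $\sigma$ by a Brauer graph in which some triangular faces, those containing no puncture or hole, are \emph{filled}. Its \emph{type} consists of the multiset $\mathbf m$ of multiplicities of the vertices, the multiset $\mathbf p$ of perimeters of the faces which are not filled, the number $t$ of filled triangles, and whether the graph is bipartite. We abbreviate it to $(\mathbf m;\mathbf p;t)$. The type $(1,1,1,1;\emptyset;4)$ is called \emph{tubular}. For this type, the product $\lambda$ of the four coefficients differs from $0$ and $1$, and we put $j=(\lambda^2-\lambda+1)^3/(\lambda^2(\lambda-1)^2)$.

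\begin{theoremi}[Theorem \ref{main}]
The algebras $\Delta_\sigma$ and $\Delta_{\sigma'}$ are derived equivalent if and only if one of the following holds:
\begin{enumerate}
\item $\sigma$ and $\sigma'$ have the same type, and the same $j$ if this type is tubular;
\item their types form one of the pairs below, whose second members are bipartite:
$$\begin{array}{llll}
\mathrm{(E1)} & (1;\,1,1;\,0), & (2,2;\,2;\,0), & \text{if } \operatorname{char}k\neq2;\\
\mathrm{(E2)} & (1,2;\,1;\,1), & (1,2,2;\,4;\,0);\\
\mathrm{(E3)} & (1,1,1;\,3;\,1), & (1,1,1,1;\,6;\,0);\\
\mathrm{(E4)} & (1,1,1;\,2;\,2), & (1,1,1,1;\,4,4;\,0).
\end{array}$$
\end{enumerate}
\end{theoremi}

The case where neither graph has a filled triangle is the theorem of \cite{OZ}, which we use, together with the known coincidence (E1). The approach by flips does not extend to all Brauer graphs of positive genus \cite[Remark 7.14]{OZ}. In Section \ref{sflip}, we see that one triangle removes this difficulty.

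\begin{theoremi}[Theorem \ref{flips} and Corollary \ref{converse}]
Suppose that $\sigma$ and $\sigma'$ both have a filled triangle. Then $\Delta_\sigma$ and $\Delta_{\sigma'}$ are derived equivalent if and only if their graphs are related by flips and, in the tubular case, their $j$-invariants agree.
\end{theoremi}

To recover the type from the derived category, we determine in Section \ref{sgrad} the finest grading of a suitable representative of each type. We then compute the graded Cartan determinant and study the growth of degrees in minimal projective resolutions. No classification of modules is needed. Transferring gradings by means of tori of automorphisms is an idea of Rouquier \cite{Ro}, see also \cite{HS}. It was applied to Brauer trees in \cite{Bo}, and the rank of the maximal torus is the key invariant in \cite{AZ}.

Section \ref{stri} deals with triangulations and Section \ref{smain} contains the classification. The longer proofs are collected in Section \ref{sproofs}.

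\section{Filled graphs and their algebras} \label{sgraphs}

A \emph{ribbon graph} is a non-empty finite set $H$ of half-edges with a fixed point free involution $h\mapsto-h$ and a permutation $h\mapsto h^+$, whose inverse is written $h\mapsto h^-$. All our graphs are connected. The edges are the pairs $[h]=\{h,-h\}$. The vertices are the orbits $s(h)$ of $h\mapsto h^+$, and the faces are the orbits $F(h)$ of $f\colon h\mapsto-(h^+)$. We write $E$ and $V$ for the numbers of edges and vertices, $d_M$ for the valency of a vertex $M$, and $p_F$ for the perimeter of a face $F$. A triangle is \emph{self-folded} if two of its sides are the same edge, that is, if it has a corner at a leaf.

\begin{definition}
A \emph{filled graph} $G$ is a ribbon graph with a multiplicity $m_M\geq1$ and a coefficient $\lambda_M\in k^\times$ at each vertex, and a set of $t$ faces of perimeter $3$, called \emph{filled}. The other faces are \emph{open}. If there is no open face, $G$ is a \emph{triangulation}. As in \cite{De}, we require that a triangulation of the sphere with three vertices has all $m_M\geq2$, and that $\prod\lambda_M\neq1$ in the tubular type. We put $\mu=\sum_M1/m_M$.
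\end{definition}

The quiver $Q$ has the edges of $G$ as vertices, and an arrow $\alpha_h\colon[h]\to[h^+]$ for each $h$. We regard $\alpha_h$ as a corner of $F(h)$ at $s(h)$. Paths are read from left to right. Let $\alpha_h^{(\ell)}=\alpha_h\alpha_{h^+}\cdots$ be the path of length $\ell$ winding around $s(h)$, and let $n_h=m_{s(h)}d_{s(h)}$. The algebra $A_G$ is the quotient of $kQ$ by the following relations.
\begin{itemize}
\item[(R1)] The element $c_{[h]}=\lambda_{s(h)}\alpha_h^{(n_h)}$ is the same for $h$ and $-h$.
\item[(R2)] $\alpha_h\alpha_{f(h)}=\lambda_{s(-h)}\alpha_{-h}^{(n_{-h}-1)}$ if $F(h)$ is filled, and $\alpha_h\alpha_{f(h)}=0$ otherwise.
\item[(R3)] $Jc_u=0$ for every edge $u$.
\end{itemize}
Here $J$ is the ideal generated by the arrows, with one exception. A filled triangle folded around a leaf of multiplicity $1$ is called \emph{special}, and its two corners which are not at the leaf are omitted from the generators.

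Let $\sigma$ be as in the introduction. In each monogonal face containing a single puncture, of multiplicity $1$, add the arc to this puncture. This preserves the Morita class of $\Delta_\sigma$ \cite[Section 9]{De}. Now fill the triangles without puncture or hole. The result $G$ is the graph of $\sigma$, and $\Delta_\sigma$ is Morita equivalent to $A_G$ by \cite[Theorem 4.3]{De}. Conversely, every $G$ is obtained by gluing a disc in each face and placing three punctures in each open one.

By \cite[Theorems 4.5 and 4.9]{De}, $A_G$ is symmetric and has the basis
$$e_u,\qquad c_u,\qquad \alpha_h^{(\ell)}\quad(1\leq\ell<n_h).$$
Its dimension is $\sum m_Md_M^2$. If there is no special triangle, then $J$ is the radical, and $A_G$ is basic and connected with $E$ simple modules.

\begin{example} \label{Gmn}
Let $G_{m,n}$ consist of a loop $u$ at a vertex of multiplicity $m$ and an edge $v$ to a leaf of multiplicity $n$. Fill the triangle and take all coefficients equal to $1$. The arrows are $a\colon u\to v$, $b\colon v\to u$, $x\colon v\to v$ and $y\colon u\to u$, and (R2) reads
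$$y^2=0,\quad ba=x^{n-1},\quad ax=(yab)^{m-1}ya,\quad xb=(bya)^{m-1}by.$$
If $m=n=1$, then $ba=e_v$, so the algebra is Morita equivalent to its corner at $e_u$. This corner is commutative and contains the non-trivial idempotent $ab$. Hence the algebra of $G_{1,1}$ is not connected.
\end{example}

Linking $s(h)$ to $F(h)$ for each $h$ gives a connected bipartite graph. Using a spanning tree, we obtain the following.

\begin{lemma} \label{sums}
The sums over the vertices and over the faces of a function from $H$ to an abelian group can be prescribed arbitrarily, provided that the two totals agree. Up to a scalar, the only linear relation between the characteristic functions $\one_M,\one_F\in\Q^H$ is $\sum\one_M=\sum\one_F$.
\end{lemma}

\begin{lemma} \label{coeff}
Up to isomorphism, $A_G$ is independent of the coefficients if $G$ is not tubular, and depends only on their product if $G$ is tubular.
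\end{lemma}

\begin{proof}
The substitution $\alpha_h\mapsto r_h\alpha_h$ turns the relations for $\lambda$ into those for $\lambda'$ if, for some $r\in k^\times$,
$$\frac{\lambda_M}{\lambda'_M}\Big(\prod_{h\in M}r_h\Big)^{m_M}=r=\prod_{h\in F}r_h$$
for all $M$ and all filled $F$. If there is an open face, Lemma \ref{sums} gives a solution with $r=1$. Otherwise, choose $\rho_M$ with $\rho_M^{m_M}=\lambda'_M/\lambda_M$, put $n=\prod m_M$, and look for a solution with $r=z^n$ and $\prod_{h\in M}r_h=\rho_Mz^{n/m_M}$. The only condition is $z^{n(t-\mu)}=\prod\rho_M$, which can be solved if $t\neq\mu$. In genus $g$ we have $t=2V+4g-4$ and $\mu\leq V$. With our assumption on spheres with three vertices, $t=\mu$ holds only in the tubular case, where the condition is $\prod\lambda_M=\prod\lambda'_M$.
\end{proof}

The next proposition is proved in Subsection \ref{pexc}.

\begin{proposition} \label{exc}
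In each of the pairs {\rm(E1)--(E4)}, the two types contain graphs with isomorphic algebras.
\end{proposition}

\section{Flipping the sides of a triangle} \label{sflip}

Suppose that an edge $u$ separates two distinct faces. It is then a chord of a face of $G\setminus u$. The \emph{flip} of $u$ moves both of its ends to the next corners of this face. The two faces keep their perimeters, and remain filled or open. By \cite[Theorem 8.4]{De}, the flip does not change the derived category of $A_G$. For flips of this kind, the coefficients are unchanged \cite[Definition 8.3]{De}. A flip can be undone by iterating it.

\begin{theorem} \label{flips}
Consider two ribbon graphs with the same labelled vertices and the same labelled faces, corresponding faces having equal perimeters. If a face $\tau$ has perimeter $3$, the graphs are related, up to an isomorphism preserving labels, by flips of sides of $\tau$.
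\end{theorem}

We prove Theorem \ref{flips} in Subsection \ref{pflips}. Without filled triangles, we use the following result.

\begin{theorem}[{\cite[Theorem A]{OZ}}] \label{thOZ}
Two Brauer graph algebras with at least two edges are derived equivalent if and only if their graphs have the same multisets of multiplicities and of perimeters, and both or neither are bipartite.
\end{theorem}

A graph with one edge is determined by its type. With Lemma \ref{coeff}, we therefore get:

\begin{corollary} \label{suff}
Filled graphs of the same non-tubular type have derived equivalent algebras. In the tubular type, this holds if the products of the coefficients agree.
\end{corollary}

\begin{definition}
The graph $G$ is \emph{reduced} if it has no self-folded filled triangle, or if it is $G_{m,n}$ with $m\leq n$. It is \emph{good} if, in addition, it has an open face and at least two edges, and its type is none of $(1,1;1;1)$, $(1,2;1;1)$, $(1,1,1;2;2)$.
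\end{definition}

\begin{lemma} \label{reduce}
Every type contains a reduced graph.
\end{lemma}

\begin{proof}
Let $u$ be the loop around a self-folded filled triangle. If the other face along $u$ is a monogon, the type is that of some $G_{m,n}$. Otherwise, the base of $u$ has valency at least $2$ in $G\setminus u$. After flipping $u$, neither of the two faces along the new edge is a self-folded triangle. We conclude by induction.
\end{proof}

\section{Gradings and derived invariants} \label{sgrad}

We start with an ungraded invariant. Let $L_G$ be the Grothendieck group of perfect complexes over $A_G$, with its Euler form, modulo the radical of this form. Its rank is classical for Brauer graphs \cite{An, AZ}, and the factorization of the Cartan matrix used to compute it also appears in \cite{HL}.

\begin{proposition} \label{lattice}
Suppose that $G$ has no special triangle. If $G$ is bipartite, $L_G$ has rank $V-1$. Otherwise it has rank $V$, and its isometry class determines $\mathbf m$.
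\end{proposition}

We now grade $A=A_G$ by the vector space
$$W=(\Q^H\oplus\Q\kappa)\big/\big\langle m_M\one_M-\kappa,\ \one_F-\kappa\ \big|\ M\text{ a vertex},\ F\text{ filled}\big\rangle .$$
The degree of $\alpha_h$ is the class $w_h$ of $\one_h$, so $c_u$ has degree $\kappa$. Put $\omega_F=\sum_{h\in F}w_h$. Let $W_0$ be the kernel of the map $\partial\colon W\to\Q^E$ sending $w_h$ to $[h]-[h^+]$. It contains $\kappa$ and all $\omega_F$. If there is an open face, Lemma \ref{sums} gives $\kappa\neq0$ and
\begin{equation} \label{dimW}
\dim W_0=E-V-t+2,\qquad \sum_{F\text{ open}}\omega_F=(\mu-t)\kappa .
\end{equation}
Modulo $\kappa$, this is the only linear relation between the $\omega_F$ of the open faces.

By a \emph{tetrahedron} we mean the tetrahedral triangulation with multiplicities $1$. For it, $W_0=\Q\kappa\neq0$.

\begin{theorem} \label{universal}
Let $G$ be good or a tetrahedron. Consider a grading of $A$ by a $\Q$-vector space $U$ in which the $e_u$ have degree $0$. Up to an automorphism of $A$ fixing the $e_u$, it is induced by a linear map $W\to U$.
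\end{theorem}

Write $z^w$ for the element of the group ring $\Z[W]$ given by $w$, and put $q=z^\kappa$. Let $C$ be the matrix with entries $\sum_w\dim(e_uAe_v)_w\,z^w$, and let $\chi_G=\det C$. The following formula is of the same kind as that of \cite{BH} for locally gentle algebras.

\begin{proposition} \label{cartan}
If $G$ is good, then
$$\chi_G=(1-q)^E(1+q)^t\,\frac{\prod_{F\text{ open}}\big(1-(-1)^{p_F}z^{\omega_F}\big)}{\prod_M(1-q^{1/m_M})}.$$
\end{proposition}

\begin{definition}
Put $S=A/J$. The set of \emph{slopes} $\Sl_G\subset W\otimes\R$ consists of the limits of sequences $w_i/n_i$ such that $n_i\to\infty$ and $\Tor^A_{n_i}(S,S)$ is non-zero in degree $w_i$.
\end{definition}

\begin{proposition} \label{slopes}
Let $G$ be good.
\begin{enumerate}
\item The modules $\alpha_hA$ with $F(h)$ open are indecomposable, non-projective and pairwise non-isomorphic, and $\Omega(\alpha_hA)=\alpha_{f(h)}A$.
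\item $\Sl_G$ contains $\omega_F/p_F$ for every open face $F$.
\item $\Sl_G$ is contained in the union, over all faces $F$, of the segments from $\kappa/2$ to $\omega_F/p_F$.
\end{enumerate}
\end{proposition}

The resolutions in (1) are Green's walks \cite{Gr}.

\begin{theorem} \label{transfer}
Let $G$ and $G'$ be good or tetrahedra, with derived equivalent algebras. There are a linear map $\theta\colon W'\to W$ and a $W$-graded tilting complex $T$ over $A_G$ such that $\End(T)$ is $A_{G'}$ with the grading induced by $\theta$. Moreover, $\theta$ restricts to an isomorphism $W_0'\to W_0$, and sends $\kappa'$, $\chi_{G'}$ and $\Sl_{G'}$ to $\kappa$, $\chi_G$ and $\Sl_G$.
\end{theorem}

These five results are proved in Subsections \ref{plattice} to \ref{ptransfer}.

\section{Case of triangulations} \label{stri}

\begin{proposition} \label{triang}
If $G$ is a triangulation and $A_{G'}$ is derived equivalent to $A_G$, then $G'$ has the same type as $G$.
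\end{proposition}

\begin{proof}
We can take both graphs reduced. As $A_G$ is connected, $G'\neq G_{1,1}$. So both graphs have $E=3t/2$ edges, which is a multiple of $3$. If $G'$ is a triangulation, Proposition \ref{lattice} gives the result. Suppose that it is not. Then it is good, because the excluded types have $1$, $2$ or $4$ edges.

By \cite[Proposition 7.3]{De}, $\Omega^4X\cong X$ for all $X$ in the stable category of $A_G$. The same holds for $A_{G'}$, as the stable categories are triangle equivalent \cite{Ri2}. Thus, over $A_{G'}$, the graded module $\Omega^4S_u$ is the simple module $S_u$ placed in some degree $\delta_u$. The finite set of degrees of $\Ext^1(S_u,S_v)$ is invariant under translation by $\delta_u-\delta_v$. By connectedness, all $\delta_u$ are equal, so $\Sl_{G'}$ is a single point. By \eqref{dimW} and Proposition \ref{slopes} (2), $G'$ has only one open face. Its perimeter $2E-3t'$ is a multiple of $3$, and it divides $4$ by Proposition \ref{slopes} (1). This is a contradiction.
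\end{proof}

The algebra of a tetrahedron is known to be the trivial extension of a tubular algebra \cite{ES1}. In Subsection \ref{ptub}, we identify its parameter and deduce:

\begin{proposition} \label{tub}
Two algebras of tubular type are derived equivalent if and only if they have the same $j$-invariant.
\end{proposition}

\section{When are $A_G$ and $A_{G'}$ derived equivalent?} \label{smain}

\begin{theorem} \label{main}
The algebras of two filled graphs $G$ and $G'$ are derived equivalent if and only if the graphs have the same type, with the same $j$ in the tubular case, or their types form one of the pairs {\rm(E1)--(E4)}.
\end{theorem}

\begin{proof}
The conditions are sufficient by Corollary \ref{suff} and Propositions \ref{exc} and \ref{tub}. Conversely, suppose that the algebras are derived equivalent. By Section \ref{stri} and Lemma \ref{reduce}, we can assume that both graphs are reduced and have an open face. Only $G_{1,1}$ gives a disconnected algebra, so we can exclude it. Then $E=E'$.

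If $E=1$, the algebras are local, hence isomorphic \cite[Corollary 2.13]{RZ}. A loop of multiplicity $m$ gives an algebra of dimension $4m$, which is commutative only for $m=1$. An edge with multiplicities $a\leq b$ gives a commutative algebra of dimension $a+b$ and Loewy length $b+1$. So the only possible coincidence is between $k[x,y]/(x^2,y^2)$ and $k[x,y]/(xy,x^2-y^2)$. In characteristic $2$, all elements of the radical have square zero in the first algebra but not in the second. This leaves (E1).

Let $E\geq2$. Replacing the first members of (E2) and (E4) by their partners, we can assume that $G$ and $G'$ are good. If both are bipartite, Theorem \ref{thOZ} applies. Otherwise, we identify $W_0'$ with $W_0$ by Theorem \ref{transfer}. By \eqref{dimW} and Proposition \ref{slopes}, $G$ has a single open face exactly when $\Sl_G\subset\R\kappa$. So this holds for both graphs or for neither.

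(a) \emph{Neither graph is bipartite.} Proposition \ref{lattice} gives $\mathbf m=\mathbf m'$, and then \eqref{dimW} gives $t=t'$. Thus the perimeters of the open faces have the same sum $2E-3t$, which settles the case of one open face.

Suppose that there are several. Modulo $\kappa$, their $\omega_F$ are non-zero, and no two are positive multiples of each other. Hence the points $s_F=\omega_F/p_F$ lie on distinct half-lines starting at $\kappa/2$, none of them in $\R\kappa$. By Proposition \ref{slopes}, these are the only half-lines starting at $\kappa/2$ which meet $\Sl_G\setminus\R\kappa$, and $s_F$ is the farthest slope on its half-line. So the two graphs have the same points $s_F$. Up to a scalar, the only relation between these points modulo $\kappa$ is $\sum p_Fs_F\equiv0$. The two families of perimeters are therefore proportional, hence equal.

(b) \emph{$G'$ is bipartite and $G$ is not.} Then $t'=0$. Proposition \ref{lattice} gives $V'=V+1$, and \eqref{dimW} gives $t=1$. If there were several open faces, $\chi_G$ and $\chi_{G'}$ would vanish along $q=1$ to the different orders $E-V$ and $E-V'$. So each graph has one open face, of perimeters $2E-3$ and $2E$ respectively. Put $\nu=\mu-1$. The equality $\chi_G=\chi_{G'}$ reads
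$$(1+q)(1+q^\nu)\prod_{m'\in\mathbf m'}(1-q^{1/m'})=(1-q^{\mu'})\prod_{m\in\mathbf m}(1-q^{1/m}).$$
Comparing lowest terms gives $\nu>0$. The elements $1-q^r$, for $r>0$ rational, are multiplicatively independent, so we get an equality of multisets
\begin{equation} \label{multi}
\{2,2\nu\}\sqcup\{1/m'\}_{m'\in\mathbf m'}=\{\mu',1,\nu\}\sqcup\{1/m\}_{m\in\mathbf m}.
\end{equation}
Moreover, Proposition \ref{slopes} (2) for $G$ and (3) for $G'$ show that
\begin{equation} \label{between}
\frac{\nu}{2E-3}\quad\text{lies between}\quad\frac12\quad\text{and}\quad\frac{\mu'}{2E}.
\end{equation}
Also $V\leq E$, because $G$ contains a cycle.

If $\nu\neq2$, then \eqref{multi} forces $\mu'=2$ and $2\nu\leq1$. By \eqref{between}, $1/E\leq\nu/(2E-3)$, so $E=2$ and $\nu=1/2$. Thus $G$ has type $(1,2;1;1)$, which was excluded.

If $\nu=2$, then $\mu'=4$ by \eqref{multi}, and $3=\mu\leq V\leq E$. For $E\geq4$ we would have $2/(2E-3)<2/E\leq1/2$, against \eqref{between}. So $E=V=3$, $V'=4$, and all multiplicities are $1$. This is (E3).
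\end{proof}

The second member of each exceptional pair has no filled triangle, so Theorem \ref{flips} gives:

\begin{corollary} \label{converse}
If $t,t'\geq1$, then $A_G$ and $A_{G'}$ are derived equivalent if and only if $G$ and $G'$, taken without their coefficients, are related by flips, and have the same $j$ when they are tubular.
\end{corollary}

\begin{example}
Fix a Brauer graph with coefficients and without self-folded triangle, and fill some of its triangles. All the resulting algebras have the same Cartan matrix. Two of them are derived equivalent exactly when the same number of triangles has been filled.
\end{example}

\section{Proofs} \label{sproofs}

\subsection{Proof of Proposition \ref{exc}} \label{pexc}
For (E1), let $i^2=-1$. The elements $x\pm iy$ generate $k[x,y]/(xy,x^2-y^2)$ and have square zero.

In the other cases, we take coefficients $1$ in the first type. We find generators satisfying the relations of a Brauer graph algebra of the second type, the loop at a leaf of multiplicity $1$ being sent to the corresponding $c_u$. The dimensions agree (they are $11$, $12$ and $22$), so the resulting surjections are isomorphisms.

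(E2) In $G_{1,2}$, we have $x=ba$. The element $y'=y-ab$ satisfies $y'a=by'=0$ and $y'^2=-(ab)^2=-c_u$. This gives a line with multiplicities $2,2,1$.

(E3) Take a triangle with one face filled. By (R2), the three corners of this face generate the radical, and products of four of them vanish. This gives a star with three edges.

(E4) Take a digon with sides $u,v$ and vertices $M,N$, join an inner vertex to $M$ and $N$, and fill the two triangles. Let $a_1,a_2,a_3$ be the arrows at $M$ and $b_1,b_2,c$ those at $N$, where $a_3\colon v\to u$ and $c\colon u\to v$ are in the open face. The arrows at the inner vertex equal $a_2b_1$ and $b_2a_1$, and the rest of (R2) becomes
\begin{gather*}
a_1a_2b_1=cb_1,\quad b_2a_1a_2=b_2c,\quad a_2b_1b_2=a_2a_3,\\
b_1b_2a_1=a_3a_1,\quad ca_3=a_3c=0.
\end{gather*}
Put $c'=c-a_1a_2$ and $a'=a_3-b_1b_2$. Then $c'b_1$, $b_2c'$, $a_2a'$ and $a'a_1$ vanish, while $c'a'=-a_1a_2b_1b_2=-c_u$ and $a'c'=-b_1b_2a_1a_2=-c_v$. This gives a digon with one leaf attached in each face. \qed

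\subsection{Proof of Theorem \ref{flips}} \label{pflips}
Let $p_1,\dots,p_n$ be the perimeters of the faces other than $\tau$. A \emph{state} is a ribbon graph with the given labelled vertices and with faces labelled $1,\dots,n$, one of which is \emph{marked}, such that face $i$ has perimeter $p_i+1$ if it is marked and $p_i$ otherwise. All states have the same genus.

Since $3$ is odd, some side of $\tau$ separates it from another face. Deleting this side gives a state. Conversely, we can cut off a corner of the marked face of a state by a new edge, creating $\tau$. Passing to the next corner is a flip. If the corner lies between distinct edges $v$ and $w$, we can then delete $v$. In the resulting state, an end of $v$ has slid along $w$, one side of the marked face has passed to the face beyond $v$, and that face is now marked. We call this reversible operation a \emph{slide}. It is enough to prove that all states are equivalent under slides, for arbitrary $p_i\geq1$.

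(a) Suppose that an edge $v$ of a state $K$ separates faces $i\neq j$, one of them marked. It is a chord of a face of $K\setminus v$, and divides the sides of this face into two intervals. Their lengths are $(p_i,p_j-1)$ if $i$ is marked and $(p_i-1,p_j)$ if $j$ is marked. Sliding an end of $v$ passes either extreme side of the marked interval to the other interval. Two such slides rotate $v$ by one step. So all these positions of $v$ are equivalent.

(b) Given $i\neq j$, any state is equivalent to one in which $i$ is marked and adjacent to $j$. Indeed, by (a), the mark can be moved to $i$ along a shortest chain of adjacent faces, each step leaving the rest of the chain intact. Now let $i=i_0,i_1,\dots,i_d=j$ be a shortest chain, with $d\geq2$. By (a), we can move an edge between $i_0$ and $i_1$ so that $i$ is marked and acquires a side facing $i_2$. This decreases $d$.

(c) Suppose that $n=1$. Then all slides are allowed, and we follow the usual classification of surfaces. Fix a vertex $O$. As long as a neighbour $M\neq O$ of $O$ is not a leaf, slide a half-edge from $M$ to $O$. Eventually all other vertices are leaves attached to $O$.

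Call a \emph{block} either such a leaf edge or a pair of linked loops whose four ends are consecutive. An end of any other edge can be slid across a block, so blocks can be moved freely around $O$. As there is one face, a loop $a$ outside the blocks is linked with another such loop $b$. The graph formed by $a$ and $b$ has one face, so all other ends can be slid along $a$ and $b$ into one of its corners. This creates a new block. In the end only blocks remain, in any order we wish.

(d) We proceed by induction on $n\geq2$. If all $p_i$ are $1$, a state has $(n+1)/2$ edges, and at least $n-1$ edges because its dual is connected. So $n=3$ and the state is a planar figure eight. It is determined by its marked face, and (b) concludes.

Otherwise, choose $i\neq j$ with $p_i\geq2$. By (b), it is enough to consider states $K$ with an edge $v$ separating $i$ and $j$. Then $K\setminus v$ is a state for the data in which $i$ and $j$ are replaced by one face $l$, with $p_l=p_i+p_j-2\geq1$.

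Every slide of $K\setminus v$ lifts to a sequence of slides of $K$ after which $v$ still separates $i$ and $j$. If $l$ is not marked, perform the same slide in $K$. If $l$ is marked, first use (a) and $p_i\geq2$ to move $v$ so that $i$ is marked and contains the relevant corner, and then perform the slide. By induction, any two states are therefore equivalent to states having the same $K\setminus v$, with $l$ marked. These are equivalent by (a). \qed

\subsection{Proof of Proposition \ref{lattice}} \label{plattice}
Give $\Z^V$ an orthogonal basis $(\varepsilon_M)$ with $(\varepsilon_M,\varepsilon_M)=m_M$, and send an edge with ends $M,N$ to $\varepsilon_M+\varepsilon_N$. Counting basis elements shows that the Cartan matrix is the Gram matrix of these vectors, so $L_G$ is their span. It has rank $V-1$ if $G$ is bipartite. Otherwise it consists of all vectors with even sum of coordinates.

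In the second case, write $m_1\leq\dots\leq m_V$. If $V=1$, a generator has norm $4m_1$. Let $V\geq2$. A vector with a non-zero coordinate of index at least $i\geq2$ has norm at least $m_1+m_i$. Using the vectors $\varepsilon_1\pm\varepsilon_i$, we find that the successive minima of the norm are
$$s_1=\min(4m_1,m_1+m_2),\qquad s_i=m_1+m_i\quad(i\geq2).$$
It remains to determine $m_1$. If $s_1<s_2$, it is $s_1/4$. Otherwise the minimal vectors are the $\pm\varepsilon_i\pm\varepsilon_j$ with $i\neq j$ and $m_i+m_j=s_2$, together with $\pm2\varepsilon_1$ if $4m_1=s_2$. Consider the absolute values of the scalar products of non-proportional minimal vectors. They form the set $\{s_2-2m_1\}$ if $V=2$ or $s_3>s_2$, and the set $\{s_2-2m_1,m_1\}$ otherwise. In both cases this determines $m_1$. \qed

\subsection{Proof of Theorem \ref{universal}} \label{puniv}
In the next two lemmas, $G$ is good and has no self-folded filled triangle. We need two configurations of filled triangles.
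\begin{itemize}
\item[(D)] A digon with sides $u,v$ and corners at $M,N$, with one inner vertex, of multiplicity $1$, joined to both corners. The inner arrows at $M$ form a path $a_1a_2$ from $u$ to $v$, and those at $N$ form a path $b_1b_2$ from $v$ to $u$.
\item[(M)] A monogon bounded by a loop $w$ at $M$, made of a triangle with sides $w,u,v$ and a digon (D), where $m_N=1$. Its arrows at $M$ are $a_0,a_1,a_2,a_3$. We let $\xi$ be the path around $M$ such that $a_0a_1a_2a_3\xi$ winds $m_M$ times around $M$.
\end{itemize}
If $d_N=3$ and $m_N=1$ in (D), the third arrow $c\colon u\to v$ at $N$ is called \emph{critical}; compare \cite{ES2}.

\begin{lemma} \label{area}
Cut the surface of $G$ along some edges. Let $R$ be a piece made of filled triangles and having one or two boundary sides. Then the degrees of its corners at boundary vertices add up to $a(R)\kappa$, where $a(R)\geq1$. If $a(R)=1$, then $R$ is {\rm(D)} or {\rm(M)}.
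\end{lemma}

\begin{proof}
Let $R$ have genus $g$, $b$ boundary components, $e$ boundary sides and $n$ inner vertices. It has $4g-4+2b+e+2n$ triangles. We obtain $a(R)$ by subtracting $1/m_O$ for each inner vertex $O$, so $a(R)\geq4g-4+2b+e+n$. This is at least $2$ unless $R$ is a disc. A digon has $n\geq1$, and a monogon without self-folded triangle has $n\geq2$. Equality requires these minimal values of $n$ and inner multiplicities $1$. The only such triangulations without self-folded triangle are (D) and (M).
\end{proof}

\begin{lemma} \label{same}
Let $\beta\in J$ be a basis element with the same source, target and degree as $\alpha_h$, and not proportional to it. Then one of the following holds:
\begin{enumerate}
\item $s(h)$ is a leaf and $\beta$ is a power of the cycle around $s(-h)$, of length less than $n_{-h}$;
\item $(\alpha_h,\beta)$ is $(a_0,\xi a_0)$ or $(a_3,a_3\xi)$ in a monogon {\rm(M)};
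\item $\alpha_h$ is critical and $\beta=a_1a_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F=F(h)=F(-h^+)$. Up to a scalar, $\beta$ is a path winding around a vertex from a half-edge $h_1=\pm h$ to a half-edge $h_2=\pm h^+$. As $\kappa\neq0$, we have $(h_1,h_2)\neq(h,h^+)$. If $s(h)$ is a leaf, this gives (1). Suppose that it is not.

Let $\delta\in\Q^H$ count the arrows of $\beta$ minus those of $\alpha_h$. As the degrees agree, $\delta(l)=\eta_{s(l)}+\gamma_{F(l)}$ for some rational numbers $\eta$ and $\gamma$, with $\gamma=0$ on open faces. Since $F(l^-)=F(-l)$, computing $\delta(l)-\delta(l^-)$ gives
\begin{equation} \label{jump}
\gamma_{F(l)}-\gamma_{F(-l)}=(\one_{h_1}-\one_{h_2}-\one_h+\one_{h^+})(l).
\end{equation}

Suppose that $h^+=-h$, so $F$ is an open monogon. By \eqref{jump}, $\gamma$ is a non-zero constant on the other faces, which are therefore filled. By Lemma \ref{area}, the shortest path from $-h$ to $h$ has degree $a\kappa$ with $a\geq1$. So $\deg\alpha_h=(1/m_{s(h)}-a)\kappa$ is a non-positive multiple of $\kappa$, whereas $\deg\beta$ is a positive one. This is impossible.

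Thus $[h]\neq[h^+]$. Cut along $[h]$ if $h_1=-h$, and along $[h^+]$ if $h_2=-h^+$. Let $R_0$ be the piece containing $F$, and let $R_1$ be the union of the others. By \eqref{jump}, $\gamma$ equals $\gamma_F$ on $R_0$ and $\gamma_F+1$ on $R_1$, and each cut edge separates $R_0$ from $R_1$. Hence $R_0$ or $R_1$ is entirely filled.

\emph{Only $[h]$ is cut.} Then $[h]$ is a loop at a vertex of multiplicity $m$. We have $\beta=\xi\alpha_h$, where $\xi$ goes from $-h$ to $h$ with $i$ additional turns, $0\leq i<m$, and $\deg\xi=0$. If $R_1$ is filled, then $\deg\xi=(a(R_1)+i/m)\kappa\neq0$. So $R_0$ is filled and $a(R_0)=(i+1)/m$. By Lemma \ref{area}, $R_0$ is (M) and $i=m-1$. This is the first case of (2). If only $[h^+]$ is cut, we get the second case symmetrically.

\emph{Both edges are cut.} Let $N=s(h)$ and $M=s(-h)=s(-h^+)$. If $M=N$, the sectors at this vertex alternate between $R_0$ and $R_1$, so the cyclic order is $h,h^+,-h^+,-h$. In any case, the boundary corners of $R_0$ are $\alpha_h$ and the arrows of the shortest path $\pi$ from $-h^+$ to $-h$.

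If $R_0$ is filled, then $a(R_0)\kappa=\deg\beta+\deg\pi$. As $\beta\pi$ winds at most $m_M$ times around $M$, we get $a(R_0)\leq1$, so $R_0$ is (D). This is impossible, since $\alpha_h$ is alone at its boundary vertex. So $R_1$ is filled. Let $i\geq0$ be the number of full turns in $\beta$. If $M=N$, then $\deg\beta-\deg\alpha_h=(a(R_1)+i/m_M)\kappa\neq0$. Hence $M\neq N$, and equality of degrees reads $1/m_N=a(R_1)+i/m_M$. Thus $m_N=1$, $i=0$ and $R_1$ is (D), which is (3).
\end{proof}

\begin{lemma} \label{diag}
Let $G$ be good or a tetrahedron, and let $\phi$ be a $W$-graded automorphism of $A$ fixing the $e_u$. After composing $\phi$ with conjugations by elements of degree $0$ of $1+J$, every arrow is an eigenvector of $\phi$.
\end{lemma}

\begin{proof}
In a tetrahedron, each arrow spans its space $e_uAe_v$, so there is nothing to prove. Suppose that $G$ is good without self-folded filled triangle. Only the arrows listed in Lemma \ref{same} need attention. We treat them in turn.

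In case (1), $\alpha_h$ annihilates $e_{[h]}A(1-e_{[h]})$, while $\beta\alpha_{-h}$ is a non-zero element of this space. So $\phi$ preserves $k\alpha_h$.

In a monogon (M), we have $\phi(a_0)=r(1+r'\xi)a_0$ for scalars $r\neq0$ and $r'$. Conjugating by $1+r'\xi$ makes $a_0$ an eigenvector, and affects only arrows incident to $w$. The arrows $b_1$ and $b_2$ are eigenvectors by Lemma \ref{same}, hence so is $a_3a_0=\lambda_Nb_1b_2$. As $a_3\xi a_0$ is a different basis element, $\phi(a_3)$ has no term in $a_3\xi$.

Let $c$ be critical, and let $a$ be the arrow following $a_2$ around $M$. If $m_Md_M=3$, then $G$ has type $(1,1,1;2;2)$, which is excluded. So no arrow at $M$ is critical, all arrows at $M$ are now eigenvectors, and $a_1a_2a$ is a basis path. If the face of $c$ is open, then $ca=0$. If it is filled, its third side is a loop at $M$, so $d_M\geq5$ and $ca$ is a multiple of a basis path of length at least $4$ around $M$. In both cases $\phi(ca)\in k\,ca$ and $a_1a_2a\notin k\,ca$. So $\phi(c)$ has no term in $a_1a_2$.

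It remains to treat $G_{m,n}$ with $m\leq n$ and $m+n\geq4$. In units of $\kappa$, the degrees of $x$, $ab$ and $y$ are $1/n$, $1-1/n$ and $1/m+1/n-1$. Every other basis element of $e_uJe_u$ has larger degree than $y$, so $y$ is an eigenvector. A coincidence of degrees for $a$, $b$ or $x$ requires $1/n\in\Z\cdot(1/m)$, hence $m=n$. In that case, put $\xi=y(aby)^{m-2}$. The only other basis elements which can occur in $\phi(a)$, $\phi(b)$, $\phi(x)$ are $\xi a$, $b\xi$, $bya$ respectively.

As above, a conjugation makes $a$ an eigenvector. The space $yA$ is stable under $\phi$, contains $ax$, and does not contain the basis path $abya$. So $x$ is an eigenvector. Finally, $ba=x^{n-1}$ and $b\xi a=(bya)^{m-1}$ are independent, so $b$ is an eigenvector.
\end{proof}

We can now prove Theorem \ref{universal}. Let $\mathcal A$ be the linear algebraic group of automorphisms fixing the $e_u$, and let $\widetilde D$ be the subgroup of those of the form $\alpha_h\mapsto r_h\alpha_h$. By (R1) and (R2), such a substitution is an automorphism exactly when the numbers $(\prod_{h\in M}r_h)^{m_M}$ and $\prod_{h\in F}r_h$, for $F$ filled, are all equal. Hence the identity component $D$ of $\widetilde D$ is a torus with rational character space $W$, and its action defines our grading.

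The centralizer of $D$ consists of the graded automorphisms. By Lemma \ref{diag}, it is the product of $\widetilde D$ and of the unipotent normal subgroup acting trivially on $J/J^2$. So $D$ is a maximal torus of $\mathcal A$. The degrees of a $U$-grading generate a lattice, so this grading is given by a morphism from a torus to $\mathcal A$. Its image is conjugate to a subtorus of $D$, which gives the map $W\to U$. \qed

\subsection{Proof of Proposition \ref{cartan}}
Consider the $H\times H$ matrices $R$ and $I$ whose non-zero entries are $R_{h,h^+}=z^{w_h}$ and $I_{h,-h}=1$. Let $N$ be the incidence matrix between edges and half-edges, so that $N^{\mathsf t}N=1+I$. The paths $\alpha_h^{(\ell)}$ with $0\leq\ell<n_h$ are counted by $(1-q)(1-R)^{-1}$. They include each $e_u$ twice and omit $c_u$. Hence
$$C=(1-q)\big(N(1-R)^{-1}N^{\mathsf t}-1\big).$$
Using $\det(1-XY)=\det(1-YX)$ and $\det I=(-1)^E$, we get
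$$\chi_G=(1-q)^E(-1)^E\,\frac{\det(-R-I)}{\det(1-R)}=(1-q)^E\,\frac{\det(1+RI)}{\det(1-R)}.$$
The matrices $R$ and $RI$ are monomial, and their cycles are the vertices and the faces respectively. A vertex contributes $1-q^{1/m_M}$ to the denominator. A face contributes $1-(-1)^{p_F}z^{\omega_F}$ to the numerator, which is $1+q$ if it is filled. \qed

\subsection{Proof of Proposition \ref{slopes}}
(1) The module $e_{[h^+]}A$ has a basis formed by the $\alpha_{h^+}^{(\ell)}$ with $0\leq\ell<n_h$ and the $\alpha_{f(h)}^{(\ell)}$ with $1\leq\ell\leq n_{f(h)}$. If $F(h)$ is open, left multiplication by $\alpha_h$ kills the second family and sends the first to the independent elements $\alpha_h^{(\ell)}$, $1\leq\ell\leq n_h$. These form a basis of $\alpha_hA$. The same holds for $f(h)$, so the kernel is $\alpha_{f(h)}A\neq0$. Thus $\alpha_hA$ is local and non-projective, with the stated syzygy.

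Suppose that $\alpha_hA\cong\alpha_lA$ with $h\neq l$. Comparing tops and dimensions gives $l^+=f(h)$ and $n_h=n_l$. As $G$ is not a single edge, $n_l\geq2$. The image of $\alpha_h$ is $r\alpha_l$, with $r\neq0$, plus longer paths ending with $\alpha_l$ or $\alpha_h$. Right multiplication by $\alpha_{l^+}$ prolongs or kills each of these paths, so the product has coefficient $r$ on $\alpha_l^{(2)}$. This contradicts $\alpha_h\alpha_{l^+}=0$.

(2) Every bounded complex of finite dimensional graded modules is an iterated extension of shifted simple modules, and $\Tor_n(S,S)$ is dual to $\Ext^n(S,S)$. Therefore:
\begin{itemize}
\item[$(*)$] the set of slopes is unchanged if, in its definition, we allow the duals of $\Hom(X,Y[n_i])$ for any two fixed such complexes $X$ and $Y$.
\end{itemize}
Take $X=\alpha_hA$ and $Y=S$. By (1), the $n$-th term of the minimal resolution of $X$ is generated in degree $w_h+w_{f(h)}+\dots+w_{f^n(h)}$. This gives the slope $\omega_F/p_F$.

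(3) As in \cite[Section 7]{De}, we degenerate $A$ to the Brauer graph algebra $B$ in which no face is filled. By Lemma \ref{sums}, we can give the arrows rational weights with sum $0$ around each vertex and $-1$ around each filled triangle. Filter $A$ by the spans of the paths of weight at least $r$. This is a finite filtration by $W$-graded subspaces. In (R2), the right-hand side has weight one more than the left-hand side. So the associated graded algebra is a quotient of $B$, and equals $B$ by dimension. Filtering the bar complex $(J^{\otimes_Sn})_n$ shows that each $W$-degree of $\Tor^A_n(S,S)$ occurs in $\Tor_n^B(S,S)$.

Next we use the presentation of $B$ as a quotient of a ribbon graph order (compare \cite{Gn}). Let $\Lambda=kQ/(\alpha_h\alpha_{f(h)})_{h\in H}$. It has a basis formed by the $e_u$ and all $\alpha_h^{(\ell)}$ with $\ell\geq1$. Choose signs with $\epsilon_{-h}=-\epsilon_h$, and put $\zeta=\sum_h\epsilon_h\lambda_{s(h)}\alpha_h^{(n_h)}$. This element has degree $\kappa$, is not a zero divisor, commutes with the $e_u$, and commutes with arrows up to sign. Moreover $B=\Lambda/(\zeta)$. The change of rings spectral sequence has two rows, and gives exact sequences
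$$\Tor^\Lambda_n(S,S)\to\Tor_n^B(S,S)\to\Tor^B_{n-2}(S,S),$$
where the second map lowers degrees by $\kappa$. As $\Lambda$ is quadratic monomial, $\Tor_n^\Lambda(S,S)$ has, for $n\geq1$, a basis formed by the paths $\alpha_h\alpha_{f(h)}\cdots\alpha_{f^{n-1}(h)}$. So each degree of $\Tor^A_n(S,S)$ is within a bounded distance of
$$i\kappa+(n-2i)\,\omega_F/p_F$$
for some face $F$ and some $0\leq i\leq n/2$. Dividing by $n$ gives the result. \qed

\subsection{Proof of Theorem \ref{transfer}} \label{ptransfer}
By \cite{Ri1}, there is a tilting complex $T=\bigoplus T_u$ over $A$ with $\End(T)=A_{G'}$, the summands corresponding to the $e_u$. Each $T_u$ can be graded. We recall the argument, which follows \cite{HS, Ro}.

Grade the terms $P^i$ of $T_u$ in any way. The torus $D$ of Subsection \ref{puniv} and the group $\mathcal G=\prod\Aut_A(P^i)$ act on the variety of differentials on these terms. Since $\Hom(T_u,T_u[1])=0$, the $\mathcal G$-orbit of the given differential is open. So are its translates under $D$, and they coincide because $D$ is connected. Thus the stabilizer of the differential in $\mathcal G\rtimes D$ maps onto $D$, and some torus in it does so with finite kernel. The weights of this torus define a $W$-grading of $T_u$.

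Now $\End(T)$ is $W$-graded, and Theorem \ref{universal} for $G'$ gives $\theta$. The degree shifts of the $T_u$ generate the graded derived category, as $T$ generates the ungraded one. So $\mathbf R\!\Hom(T,-)$ is an equivalence of $W$-graded derived categories commuting with degree shifts \cite{Ke}. It preserves perfect complexes and complexes with finite dimensional total cohomology.

A linear form $\ell$ on $W$ vanishes on $W_0$ exactly when it factors through $\partial$. This means that the induced $\Q$-grading becomes trivial after shifting the indecomposable projective modules. In that case each indecomposable graded complex is concentrated in one internal degree, so the grading of $\End(T)$ has the same property. The converse follows by using the inverse equivalence. Hence $\ell(W_0)=0$ if and only if $\ell\theta(W_0')=0$, that is, $\theta(W_0')=W_0$. Exchanging $G$ and $G'$ shows that the dimensions agree, so $\theta$ is an isomorphism on $W_0'$.

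For a matrix over $\Z[W]$, let $*$ denote transposition followed by $z^w\mapsto z^{-w}$. The classes of the $T_u$ form a basis of the graded Grothendieck group, so $\theta(C')=PCP^*$ with $P$ invertible. As $\det P=\pm z^w$ for some $w$, we get $\theta(\chi_{G'})=\chi_G$. Pairing complementary basis paths gives $C=z^\kappa C^*$, hence $\theta(C')=z^\kappa\theta(C')^*$. Since also $C'=z^{\kappa'}C'^*$, we get $\theta(\kappa')=\kappa$.

Finally, the ratios $w_i/n_i$ defining slopes are bounded, by the bar complex. So the slopes of $A_{G'}$ for the induced grading form the set $\theta(\Sl_{G'})$. By $(*)$, this set is $\Sl_G$. \qed

\subsection{Proof of Proposition \ref{tub}} \label{ptub}
By Corollary \ref{suff}, it is enough to consider the algebra $A_\lambda$ of a tetrahedron with coefficients $1,1,1,\lambda$. Number the three pairs of opposite edges by $\Z/3$, so that all arrows go from level $i$ to level $i+1$. Give degree $1$ to the arrows from level $2$ to level $0$, and degree $0$ to the others. This grading is induced by a linear form $\ell$ on $W$ with $\ell(\kappa)=1$.

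The algebra $A_\lambda$ is symmetric and lives in degrees $0$ and $1$, with socle in degree $1$. So it is the trivial extension of its degree $0$ part $B_\lambda$. The algebra $B_\lambda$ has three levels of two vertices. For each source $i$ and sink $l$, the two paths from $i$ to $l$ are proportional, with ratio $r_{il}\neq0$. Up to rescaling arrows, such an algebra is determined by $r_{11}r_{22}/(r_{12}r_{21})$, which here is $\lambda^{\pm1}$.

Let $\mathbb X_\lambda$ be the weighted projective line \cite{GL} with weight $2$ at $\infty,0,1,\lambda$. Let $S_3$ and $S_4$ be the simple quotients of $\mathcal O$ at $1$ and $\lambda$. By Serre duality,
$$\mathcal O\oplus\mathcal O(\vec x_1-\vec x_2)\oplus\mathcal O(\vec x_1)\oplus\mathcal O(\vec x_2)\oplus S_3\oplus S_4$$
has no self-extensions. It has six summands, so it is tilting. Its endomorphism algebra has the shape just described, the first four arrows being the coordinates $X_1$ and $X_2$. Its parameter is the ratio of the values of $X_2^2/X_1^2$ at the last two points, namely $\lambda^{\pm1}$. Hence $D^b(B_\lambda)\simeq D^b(\coh\mathbb X_\lambda)$.

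Such a curve is determined by its derived category, because autoequivalences permute the tubular families transitively \cite{LM}. So $B_\lambda$ and $B_{\lambda'}$ are derived equivalent if and only if the $j$-invariants agree. In that case their trivial extensions are derived equivalent \cite[Theorem 3.1]{Ri2}.

Conversely, suppose that $A_\lambda$ and $A_{\lambda'}$ are derived equivalent, and apply Theorem \ref{transfer}. The form $\ell\theta-\ell'$ vanishes on $W_0'=\Q\kappa'$. So, after shifting the summands of $T$, the grading of $\End(T)$ induced by $\ell$ is the one given by $\ell'$. As $\End(T)$ is connected, a common shift makes $T$ graded by $\Z$. The $\Z$-graded bounded derived categories are then equivalent, and so are their quotients by perfect complexes. By Happel's theorem \cite{Ha}, these quotients are $D^b(B_\lambda)$ and $D^b(B_{\lambda'})$. \qed

\end{document}
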